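\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Track}{\textsf{Track}}
\newcommand{\CD}{\textsf{Distinct}}

\title{The Space Complexity of Counting Distinct Elements in the Turnstile Model with Item-Level Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory needed to publish the number of distinct elements after every step of a stream of $T$ insertions and deletions, while hiding all updates of any one item (item-level, or user-level, differential privacy). The optimal additive error is about $T^{1/3}$. The best previous algorithm with this additive error and relative error $1+\eta$ uses $\tO(T^{1/3})$ space. We achieve both error guarantees on every stream in $\mathrm{poly}(\log T,1/\eta)$ space. We then determine the cost of greater accuracy on streams in which each item is updated at most $W$ times. For additive error $h$ between $\sqrt W$ and $T^{1/3}$, the space complexity is $\tilde\Theta(1+TW/h^4)$ bits. The lower bound is unconditional and applies to all algorithms. In particular, error $\tO(\sqrt W)$ in this range requires $\tilde\Omega(T/W)$ bits. This is nearly linear for small $W$, whereas earlier unconditional bounds were at most $T^{1/3}$. Up to polylogarithmic factors, these results settle the item-level form of the memory question raised by Jain et al.\ and by Cummings et al.
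\end{abstract}

\section{Introduction}

Consider a service that continually reports how many of its users are active. Users arrive and leave, and one user may do so many times. Without privacy, polylogarithmic memory suffices to track this number to within a factor $1+\eta$. We ask how much memory is needed if the reports must not reveal the behavior of any single user.

The input is a \emph{turnstile} stream of $T$ insertions and deletions of items, and the algorithm publishes an estimate after every step. Under \emph{event-level} differential privacy (DP), the distribution of the whole sequence of estimates must be insensitive to one update. Under \emph{item-level} DP, it must be insensitive to all updates of one item. The second notion protects a user, and it is the subject of this paper.

Jain, Kalemaj, Raskhodnikova, Sivakumar and Smith~\cite{JKRSS23} showed that the optimal additive error under item-level DP is $\tilde\Theta(T^{1/3})$. They also gave a mechanism that is private on all streams and has error $\tO(\sqrt W)$ whenever no item switches between absent and present more than $W$ times. It uses linear space, and they asked for low-memory mechanisms. Cummings, Epasto, Mao, Mukherjee, Ou and Zhong~\cite{CEMMOZ25} obtained relative error $1+\eta$ and additive error $\tO(T^{1/3})$ in $\tO(T^{1/3})$ space, stating their guarantee for event-level DP. Their algorithm keeps a blocklist of items that are updated too often, as measured by the following parameter.

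\begin{definition}[Occurrency~\cite{CEMMOZ25,ELM26}]
The \emph{occurrency} of an item is its number of updates in the stream. A stream is \emph{$(W,k)$-bounded} if at most $k$ items have occurrency greater than $W$. It is \emph{$W$-bounded} if it is $(W,0)$-bounded.
\end{definition}

Cummings et al.\ proved that blocklisting at threshold $W$ takes $\tilde\Omega(T/W)$ space, and asked for lower bounds that hold for every algorithm. Epasto, Lyu and Manurangsi~\cite{ELM26} proved the first such bound. In a range of parameters with $\sqrt W\le k\le h<T^{1/3}$, an item-level DP algorithm with additive error $h$ on $(W,k)$-bounded streams needs $\tilde\Omega(kW/h^2)$ bits. This approaches $T^{1/3}$ as $h$ approaches $T^{1/3}$, which might suggest that $T^{1/3}$ space is the price of optimal error. They left the tight trade-off between memory and accuracy open.

We show that the optimal worst-case error needs only polylogarithmic space. We also find the trade-off for smaller errors, where the space can be nearly linear.

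\subsection{Our Contributions}

An \emph{$(\alpha,h)$-approximation} of $F$ is a number between $F/\alpha-h$ and $\alpha F+h$. The first result concerns arbitrary streams.

\begin{theorem}[Main (Informal), Corollary~\ref{cor:main}]\label{thm:i1}
There is an item-level $(\eps,\delta)$-DP algorithm that, on every turnstile stream, outputs a $(1+\eta,\tO(T^{1/3}/\eps^{2/3}))$-approximation to the number of distinct elements at all times. Its space and its time per update are $\mathrm{poly}(\log T,1/\eta)$.
\end{theorem}

The other two results concern algorithms that are private on all streams but need to be accurate only on streams of bounded occurrency. Here $\eps=1$ and $\delta=T^{-2}$.

\begin{theorem}[Informal, Theorem~\ref{thm:lb}]\label{thm:i2}
Let $\alpha$ be any constant and $h\le T^{1/3}/\mathrm{polylog}\,T$. Every item-level DP algorithm that outputs $(\alpha,h)$-approximations on $W$-bounded streams uses $\tilde\Omega(TW/h^4)$ bits.
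\end{theorem}

\begin{theorem}[Informal, Theorem~\ref{thm:ub}]\label{thm:i3}
Let $h\ge 4k+\sqrt W\,\mathrm{polylog}\,T$. There is an item-level DP algorithm that outputs $(1+\eta,h)$-approximations on $(W,k)$-bounded streams and uses $\tO(1+k+TW/h^4)$ bits.
\end{theorem}

Thus, for constant $\eta$ and a universe of size $T^4$, there is $P=\mathrm{polylog}\,T$ such that the least space for a $(1+\eta,h)$-approximation on $W$-bounded streams, for $2\le W\le T$, is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Additive error & Space in bits\\ \hline
$1\le h\le \min\{\sqrt W,T^{1/3}\}/P$ & no algorithm exists\\
$P\sqrt W\le h\le T^{1/3}/P$ & $\tilde\Theta(1+TW/h^4)$\\
$h\ge P\,T^{1/3}$ & $\mathrm{polylog}\,T$
\end{tabular}
\end{center}
The first row was essentially known~\cite{JKRSS23,AHSS25}. The other two are new. They show an abrupt transition: for $W$ just below $T^{2/3}$, changing $h$ by a polylogarithmic factor takes the space from $\tilde\Theta(T^{1/3})$ to polylogarithmic.

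\paragraph{Comparison to prior work.}
Theorem~\ref{thm:i1} reduces the space of~\cite{CEMMOZ25} exponentially, under a stronger privacy notion. When privacy is required only on $W$-bounded streams, they obtain error $\tO(\sqrt W)$ in space $\tO(\sqrt W)$. We obtain that error in polylogarithmic space as well (Corollary~\ref{cor:main}).

Theorem~\ref{thm:i2} already holds if privacy is required only on $(W,1)$-bounded streams, so it applies in the setting of~\cite{ELM26}. It improves their bound by a factor of $T/(kh^2)$, up to logarithms, and is tight whenever $k\le\min\{h/4,TW/h^4\}$. For $h=\tO(\sqrt W)$ it gives $\tilde\Omega(T/W)$, so the blocklisting bound of~\cite{CEMMOZ25} holds for all item-level DP algorithms. For $W=2$ it shows that every mechanism with the guarantee of~\cite{JKRSS23} needs $T/\mathrm{polylog}\,T$ bits. Their linear space is therefore nearly optimal.

\paragraph{Techniques.}
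An estimate computed from a fresh sample of the items, taken at rate $p$, has additive error about $1/p$ and privacy loss about $p$. Releasing $K$ such estimates at regular intervals costs $p\sqrt K$ in privacy and $1/p+T/K$ in error, which balances at $T^{1/3}$. The difficulty is memory. Each sample must observe the stream from its start, so all $K$ samples would have to be stored. Reusing one sample instead exposes the items in it.

We use samples that start in the middle of the stream. Such a sample cannot count distinct elements, but it can compare any two states of the stream that it has witnessed. An older sample teaches a younger one to express the count through these comparisons. Only $O(\log T)$ samples per rate are alive at once, and each gives polylogarithmically many corrections before it is discarded. This hierarchy adapts the estimator--corrector--learner framework of Gribelyuk, Lin, Woodruff, Yu and Zhou~\cite{GLWYZ26a}, which was developed for adversarial robustness and does not provide privacy. We run it on a collision kernel and pass every correction through the sparse vector technique. We then show that every sample retains its privacy amplification, although the lifetimes of the samples depend on the data.

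The lower bound starts from the kind of instance used in~\cite{ELM26}, in which repeated marginal queries force the outputs to correlate with the items being counted. We hide a single recurring item in a long stream of fresh ones. A small memory reveals little about this item, but a total variation bound is too weak to give the tight result. We instead cut the stream where a likelihood ratio has drifted by a constant factor, and apply privacy to each piece separately.

\subsection{Related Work}

\textbf{Distinct elements under continual release.} Periodic recomputation, which gives error $\tO(T^{1/3})$ with large space, is due to~\cite{JRSS23}. Aamand, Chen and Silwal~\cite{ACS26} obtain polylogarithmic space and additive error under event-level DP, with a polylogarithmic multiplicative factor. They explain that the results of~\cite{AHSS25} rule out such accuracy under item-level DP.

\textbf{Space lower bounds.} Dinur, Stemmer, Woodruff and Zhou~\cite{DSWZ23} separated private from non-private space under cryptographic assumptions. Our lower bound uses the fingerprinting method~\cite{BUV14}, with the prior of Peter, Tsfadia and Ullman~\cite{PTU24}. Its information-theoretic part is in the spirit of the lower bounds for multi-party disjointness~\cite{BJKS04,CKS03}.

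\textbf{Robust streaming.} Treating the randomness of independent sketches as a private database is an idea of Hassidim et al.~\cite{HKMMS20}. The framework of~\cite{GLWYZ26a}, including its rule of restarting a level whenever the level above it is corrected, was extended to small frequency moments in~\cite{GLWYZ26b}.

\textbf{Privacy tools.} Pairing a mistake-bounded learner with the sparse vector technique goes back to~\cite{HR10}, and amplification by sampling to~\cite{KLNRS11}. Composition of interleaved interactive mechanisms is studied in~\cite{VW21,Lyu22,HSV24}. We prove the forms of amplification and composition that we need.

\section{Preliminaries}

The universe is $\cU=[n]$ with $n\le T^{O(1)}$, and $T\ge2$. A stream $x=(x_1,\dots,x_T)$ has entries $+u$, $-u$ or $\bot$, where $u\in\cU$, and is fixed in advance. Let $f_t\in\mathbb Z^{\cU}$ be the frequency vector after $t$ steps, with $f_0=0$. The number of distinct elements is $F(t)=\|f_t\|_0$. Our algorithms allow negative frequencies, while the lower bound needs only frequencies in $\{0,1\}$.

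\begin{definition}[Item-level DP]
Streams $x,x'$ are \emph{neighbors} if there is an item $u$ such that $x_t,x'_t\in\{+u,-u,\bot\}$ whenever $x_t\ne x'_t$. An algorithm $\cA$ is \emph{item-level $(\eps,\delta)$-DP} if $\Pr[\cA(x)\in O]\le e^\eps\Pr[\cA(x')\in O]+\delta$ for all neighbors $x,x'$ and all sets $O$ of output sequences.
\end{definition}

We take $\eps\in[1/T,1]$ and $\eta,\beta,\delta\in(0,1)$, where $\beta$ is a failure probability. The notation $\tO$ hides factors polynomial in $1/\eta$ and $\log(T/(\beta\delta))$. Note that $|v-F|\le\eta F/2+h$ makes $v$ a $(1+\eta,h)$-approximation of $F$. Space is the number of bits carried from one step to the next, and outputs are write-only. Our upper bounds count all hash seeds. As usual, a noise sample is taken to occupy one word.\footnote{For $\delta>0$ this convention can be removed. Round each query down to a multiple of its sensitivity and use two-sided geometric noise. Stop if a noise value does not fit in $\tO(1)$ bits, which has probability at most $\delta$.}

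Write $\mathsf D_\nu(P\|P')=\frac1{\nu-1}\ln\E_{P'}[(P/P')^\nu]$ for the R\'enyi divergence of order $\nu>1$. It is additive over independent components and does not increase under post-processing.

\begin{fact}[\cite{BS16}]\label{fact:zcdp}
If $|\ln(P/P')|\le\eps_1$ everywhere, then $\mathsf D_\nu(P\|P')\le\nu\eps_1^2/2$. If $\mathsf D_\nu(P\|P')\le\rho\nu$ for all $\nu>1$, then $P(O)\le e^{\rho+2\sqrt{\rho\ln(1/\delta)}}P'(O)+\delta$ for every event $O$.
\end{fact}

\begin{fact}[Sparse vector, {\cite[Section 3.6]{DR14}}]\label{fact:sv}
Fix a threshold $\theta$, a cutoff $c$ and $\eps_0>0$. There is a mechanism with $O(1)$ words of state that answers YES or NO to at most $N\ge c$ adaptively chosen real queries of sensitivity $\Delta$, and halts after $c$ answers YES.
\begin{enumerate}
\item For any fixed sequence of queries, each possible sequence of answers has positive probability. This probability changes by a factor of at most $e^{\eps_0}$ between adjacent databases.
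\item With probability $1-\beta$, every query answered YES has value at least $\theta-E$ and every query answered NO has value at most $\theta+E$, where $E=O(c\Delta\eps_0^{-1}\ln(2N/\beta))$.
\end{enumerate}
\end{fact}

\section{Counting Distinct Elements in Polylogarithmic Space}\label{sec:alg}

In this section and the next, the stream is divided into \emph{rounds} of $L$ updates. The index $t$ counts rounds, and $f_t$ and $F(t)$ refer to the end of round $t$. We fix
\[
m=\lceil\log_2T\rceil,\quad \xi=\frac\eta{64},\quad \gamma=\frac1{\lceil 8m/\xi\rceil},\quad R=\frac4{\gamma^2},\quad A=\frac8{\gamma^2},\quad r=\Big\lceil C_1\gamma^{-7}\ln\frac{T}{\gamma\beta}\Big\rceil,
\]
where $C_1$ is a sufficiently large constant.

\subsection{Algorithm and Description}

\paragraph{Probes.} Let $p\le1/2$ be a power of two, let $\lambda=\lceil6\ln(8/\xi)\rceil$, and let $q=\Theta(T+n/\xi)$ be a prime greater than $T+2n/\xi$. A \emph{probe} of rate $p$ is the random linear map
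\[
z(f)=\sum_{u\in S}f(u)\,\theta^u \bmod q .
\]
Here $S$ contains each item with probability $p$, $\lambda$-wise independently, and $\theta$ is an independent uniform element of $\mathbb F_q$. Define
\[
\kappa(s,t)=\Pr[z(f_s)=z(f_t)].
\]
Let $\varphi_t$ be the function $(z,y)\mapsto\mathbf 1[z(f_t)=y]$. We view it in the $L^2$ space of the law of $z$ times the counting measure on $\mathbb F_q$. Then $\|\varphi_t\|=1$ and $\ip{\varphi_s}{\varphi_t}=\kappa(s,t)$. The following lemma, proved in Appendix~\ref{app}, reduces our task to estimating $\ip{\varphi_0}{\varphi_t}$.

\begin{lemma}\label{lem:kernel}
For every $t$, we have $|\kappa(0,t)-(1-p)^{F(t)}|\le\xi$.
\end{lemma}

\paragraph{Sessions.} A \emph{session} started at the end of round $t_0$ draws $r$ independent probes $z_1,\dots,z_r$ and maintains the values $z_j(f_t-f_{t_0})$. A \emph{snapshot} of round $s\ge t_0$ is a copy of these values at the end of round $s$. By linearity, snapshots of rounds $s$ and $s'$ determine whether $z_j(f_s)=z_j(f_{s'})$. The session does not need the updates that preceded its start.

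A \emph{query} is an expression $Q=\sum a_{s,s'}\kappa(s,s')$ with $\sum|a_{s,s'}|\le A$. It may involve the current round and rounds for which the session holds snapshots. Its empirical value is
\[
\hat Q=\frac1r\sum_{j=1}^r\sum_{s,s'}a_{s,s'}\,\mathbf 1[z_j(f_s)=z_j(f_{s'})].
\]
The session passes $\hat Q$ to its own sparse vector mechanism and returns the answer. That mechanism has threshold $2\gamma$, cutoff $R(R+2)+1$, sensitivity $2A/r$ and $\eps_0=1/2$.

\paragraph{Levels.} The subroutine $\Track(p)$, given as Algorithm~\ref{alg:track}, has levels $0,\dots,m$. Level $\ell$ holds a \emph{hypothesis} $w_\ell$. This is a linear combination of vectors $\varphi_s$, stored as a list of rounds and coefficients. Each level $\ell<m$ also owns a session, which keeps snapshots of the rounds listed in $w_\ell$ and $w_{\ell+1}$.

The top hypothesis is $w_0=\varphi_0$. Each other level learns to imitate the level above it on the current vector $\varphi_t$. The direction $-w_\ell/4$ in the algorithm keeps the norms from growing from level to level. Level $m$ restarts in every round, so $w_m$ is a multiple of $\varphi_t$. Hence $\ip{w_m}{\varphi_t}$ is a stored coefficient and can be read without consulting the data.

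\begin{algorithm}[ht]
\caption{$\Track(p)$}\label{alg:track}
\begin{algorithmic}[1]
\STATE Set $w_0=\varphi_0$ and start the session of level $0$ at round $0$
\FOR{each round $t=1,2,\dots$}
\STATE Pass the updates of round $t$ to all current sessions
\FOR{$\ell=1,\dots,m$}
\IF{$2^{m-\ell}$ divides $t-1$, or level $\ell-1$ was restarted or corrected in this round}
\STATE \emph{Restart} level $\ell$: set $w_\ell=0$ and $n_\ell=0$; if $\ell<m$, replace its session by a new one
\ENDIF
\WHILE{$n_\ell<R$}
\STATE For $v=\varphi_t,\,-\varphi_t,\,-w_\ell/4$ in turn, send the query $\ip{w_{\ell-1}-w_\ell}{v}$ to the session of level $\ell-1$, stopping at the first YES
\STATE If all three answers are NO, leave the while loop
\STATE \emph{Correct} level $\ell$ with the $v$ that received YES: $w_\ell\gets w_\ell+\gamma v$, $n_\ell\gets n_\ell+1$
\ENDWHILE
\ENDFOR
\STATE \textbf{Output} $y_p(t)$, the coefficient of $\varphi_t$ in $w_m$
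\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph{The full algorithm.} Given a power of two $p_0\le1/2$, the algorithm $\CD(p_0)$ runs independent copies of $\Track(p)$ for $p=p_0,p_0/2,\dots,2^{-(m+1)}$. After round $t$ it finds the largest $p$ with $y_p(t)\ge1/3$ and outputs
\[
\hat F(t)=\frac{\ln\min\{y_p(t),1\}}{\ln(1-p)}.
\]
It outputs $0$ if there is no such $p$. In particular it always outputs $0$ when $p_0<2^{-(m+1)}$.

\subsection{Main Results}

Call two streams \emph{$(a,d)$-close} if the increments $f_t-f_{t-1}$ and $f'_t-f'_{t-1}$ differ in at most $d$ rounds, and only within a fixed set of at most $a$ items.

\begin{theorem}\label{thm:core}
The algorithm $\CD(p_0)$ has the following properties.
\begin{enumerate}
\item Its output distributions $P,P'$ on $(a,d)$-close streams satisfy $|\ln(P/P')|\le2dm\cdot rap_0$ and $\mathsf D_\nu(P\|P')\le\nu\,dm\,(rap_0)^2$ for all $\nu>1$.
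\item On every stream, with probability $1-\beta$, we have $|\hat F(t)-F(t)|\le\eta F(t)/2+1/p_0$ for all $t$.
\item Its space and its time per update are $\mathrm{poly}(\log(T/\beta),1/\eta)$.
\end{enumerate}
\end{theorem}

Let $\rho=\eps^2/(16\ln(e/\delta))$, and let $p_0$ be the largest power of two that is at most $\sqrt{\rho/(dm)}/(ra)$. By Fact~\ref{fact:zcdp}, we obtain
\begin{equation}\label{eq:core}
\text{$(\eps,\delta)$-DP for $(a,d)$-close streams, with additive error } \tO(a\sqrt d/\eps).
\end{equation}
Choosing $p_0$ just below $\eps/(2dmra)$ instead gives $(\eps,0)$-DP with additive error $\tO(ad/\eps)$.

\begin{corollary}\label{cor:main}
In each case below there is an algorithm with space and update time $\mathrm{poly}(\log(T/\beta),1/\eta)$ that, with probability $1-\beta$, outputs a $(1+\eta,h)$-approximation after every update.
\begin{enumerate}
\item Item-level $(\eps,\delta)$-DP, with $h=\tO(T^{1/3}/\eps^{2/3})$.
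\item Item-level $(\eps,0)$-DP, with $h=\tO(\sqrt{T/\eps})$.
\item Item-level $(\eps,\delta)$-DP for pairs of $W$-bounded streams only, with $h=\tO(\sqrt W/\eps)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Within a round, repeat the latest estimate, initially $0$. This adds at most $2L$ to the additive error. Neighbors are $(1,\lceil T/L\rceil)$-close. Take $L=\lceil T^{1/3}/\eps^{2/3}\rceil$ in the first case and $L=\lceil\sqrt{T/\eps}\rceil$ in the second. In the third case take $L=1$, so that $W$-bounded neighbors are $(1,2W)$-close.
\end{proof}

Event-level neighbors are $(2,1)$-close, so Theorem~\ref{thm:core} covers that notion too, with additive error $\tO(1/\eps)$.

\section{Analysis of \CD}

We begin with properties of $\Track(p)$ that hold whatever the sessions answer. In particular, privacy will not depend on accuracy.

\begin{lemma}\label{lem:struct}
Each hypothesis lists at most $R$ rounds, each query is legal, and no session reaches its cutoff.
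\end{lemma}

\begin{proof}
A level is corrected at most $R$ times between restarts. A correction adds at most one round to its list and at most $\gamma$ to the $\ell_1$ norm of its coefficients. This norm is therefore at most $R\gamma=4/\gamma$, and that of $v$ is at most $1/\gamma$. So the coefficients of a query have $\ell_1$ norm at most $8/\gamma^2=A$. Restarting level $\ell-1$ restarts level $\ell$. Hence the session of level $\ell-1$ existed at every round listed in $w_{\ell-1}$ or $w_\ell$, and could take its snapshot when that round was listed.

A session of level $\ell-1$ answers queries within one dyadic block of $2^{m-\ell+1}$ rounds. During this time level $\ell$ restarts in the first round, at most once at the midpoint of the block, and in at most $R$ rounds in which level $\ell-1$ is corrected. Each restart is followed by at most $R$ answers YES. The total is at most $R(R+2)$.
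\end{proof}

A session is identified by its level and starting round. We may imagine that independent randomness is drawn in advance for each of the at most $m(T+1)$ possible sessions.

\subsection{Privacy}

Fix $(a,d)$-close streams and a rate $p$, and let $\eps_1=rap$.

\begin{lemma}[One session]\label{lem:session}
Fix a starting round $t_0$, a sequence of queries asked in specified rounds up to $t_1$, and a sequence of answers. Let $\Lambda$ be the ratio of the probabilities that the session gives these answers on the two streams. Then $|\ln\Lambda|\le\eps_1$. Moreover, $\Lambda=1$ if the increments of the streams agree in rounds $t_0+1,\dots,t_1$.
\end{lemma}

\begin{proof}
Call $(z_j(f_s-f_{t_0}))_{t_0\le s\le t_1}$ the \emph{record} of probe $j$. The $r$ records are independent, and the answers depend on the stream only through them. This proves the last claim.

A probe has the same record on both streams unless its set $S$ contains one of the $a$ items. So the two laws of a record have total variation distance at most $ap$. We switch the records from one law to the other, one at a time. Let $\psi(\omega)$ be the probability of the given answers when the record being switched equals $\omega$, averaged over the other records. Replacing a record changes each $\hat Q$ by at most $2A/r$. Fact~\ref{fact:sv} thus gives $\max\psi\le e^{1/2}\min\psi\le2\min\psi$. The switch changes $\E\psi$ by at most $ap(\max\psi-\min\psi)\le ap\min\psi$, and hence by a factor of at most $1+ap$. Finally, $(1+ap)^r\le e^{\eps_1}$.
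\end{proof}

\begin{lemma}[All sessions]\label{lem:compose}
The output distributions $P,P'$ of $\Track(p)$ satisfy $|\ln(P/P')|\le dm\eps_1$ and $\mathsf D_\nu(P\|P')\le\nu\,dm\,\eps_1^2/2$.
\end{lemma}

\begin{proof}
The \emph{transcript} is the sequence of all answers given by the sessions. It has bounded length, and it determines all restarts, coefficients, queries and outputs. It suffices to prove the bounds for its two laws, which we also call $P$ and $P'$.

Sessions use independent randomness. So for every prefix $\sigma$ of a transcript,
\[
P(\sigma)/P'(\sigma)=\prod_i\Lambda_i(\sigma),
\]
where $i$ ranges over the possible sessions and $\Lambda_i(\sigma)$ is the ratio of Lemma~\ref{lem:session} for the queries and answers of session $i$ in $\sigma$. An unused session has ratio $1$. The updates of any one round are read by at most $m$ sessions. Hence, for each $\sigma$, at most $dm$ of the ratios differ from $1$. This proves the first bound.

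Let $G$ be the affine function that agrees with $y^\nu$ at $y=e^{-\eps_1}$ and $y=e^{\eps_1}$. By convexity, $G(y)\ge y^\nu$ between these points, and so $G(1)\ge1$. Put
\[
M(\sigma)=\prod_i\frac{G(\Lambda_i(\sigma))}{G(1)}.
\]
Given $\sigma$, the session that answers next is determined. Its ratio is multiplied by $P(\text{answer}\mid\sigma)/P'(\text{answer}\mid\sigma)$, which has mean $1$ under $P'$. The other ratios do not change. Since $G$ is affine, $M$ is a martingale under $P'$ with initial value $1$. For a complete transcript,
\[
(P/P')^\nu\le\prod_{i:\Lambda_i\ne1}G(\Lambda_i)\le G(1)^{dm}M .
\]
Therefore $\E_{P'}[(P/P')^\nu]\le G(1)^{dm}$. Now $G(1)=\E Y^\nu$, where $Y$ takes the values $e^{\pm\eps_1}$ and has mean $1$. Such a $Y$ is the likelihood ratio of two distributions on two points. Fact~\ref{fact:zcdp} gives $G(1)\le e^{\nu(\nu-1)\eps_1^2/2}$, which proves the second bound.
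\end{proof}

Summing over the rates, with $\sum p\le2p_0$ and $\sum p^2\le2p_0^2$, proves part 1 of Theorem~\ref{thm:core}.

\subsection{Accuracy}

\begin{lemma}\label{lem:answers}
With probability $1-\beta$, for all rates and all sessions, every query answered YES has $Q\ge\gamma$ and every query answered NO has $Q\le3\gamma$.
\end{lemma}

\begin{proof}
Over all rates there are at most $(m+1)m(T+1)$ possible sessions. By Hoeffding's inequality and a union bound, with probability $1-\beta/2$ the probes of every such session estimate every $\kappa(s,s')$ to within $\gamma^3/16$. Then $|\hat Q-Q|\le A\gamma^3/16=\gamma/2$ for every query, however it was chosen.

A session receives at most $3(R+1)T$ queries. By Fact~\ref{fact:sv}, with probability $1-\beta/2$ all sparse vector errors are
\[
O\big(R^2Ar^{-1}\ln(T/(\gamma\beta))\big)=O\big(\gamma^{-6}r^{-1}\ln(T/(\gamma\beta))\big).
\]
This is at most $\gamma/2$ when $C_1$ is large enough.
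\end{proof}

\begin{lemma}\label{lem:learn}
On the event of Lemma~\ref{lem:answers}, whenever level $\ell\ge1$ finishes its while loop in round $t$,
\[
|\ip{w_{\ell-1}-w_\ell}{\varphi_t}|\le3\gamma\qquad\text{and}\qquad\|w_\ell\|^2\le1+24\gamma\ell\le4 .
\]
\end{lemma}

\begin{proof}
We use induction on $\ell$, starting from $\|w_0\|=1$. Write $w^*=w_{\ell-1}$ and $w=w_\ell$. The vector $w^*$ has not changed since the last restart of level $\ell$, and $\|w^*\|\le2$. At that restart, $\|w^*-w\|^2\le4$. As long as this bound holds we have $\|w\|\le4$, so all three directions $v$ have norm at most $1$. A correction then changes $\|w^*-w\|^2$ by
\[
-2\gamma\ip{w^*-w}{v}+\gamma^2\|v\|^2\le-\gamma^2 ,
\]
and the bound persists.

If the loop ends with $n_\ell=R=4/\gamma^2$, it follows that $w=w^*$, and both claims hold. Otherwise it ends with three answers NO. The first two give the first claim. The third gives $\ip{w-w^*}{w}\le12\gamma$, so
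\[
\|w\|^2-\|w^*\|^2=2\ip{w-w^*}{w}-\|w-w^*\|^2\le24\gamma . \qedhere
\]
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:core}]
If $p_0<2^{-(m+1)}$, the output $0$ has error at most $T\le1/p_0$. Otherwise assume the event of Lemma~\ref{lem:answers}, and write $F=F(t)$. Summing Lemma~\ref{lem:learn} over the levels gives $|y_p(t)-\kappa(0,t)|\le3\gamma m\le\xi$. By Lemma~\ref{lem:kernel},
\[
|y_p(t)-(1-p)^F|\le2\xi\le1/32\qquad\text{for every rate }p.
\]
The smallest rate has $(1-p)^F\ge1-pT\ge1/2$, so some rate is selected. For the selected rate, both $\min\{y_p(t),1\}$ and $(1-p)^F$ are at least $1/4$. Their logarithms thus differ by at most $8\xi$, and $|\hat F(t)-F|\le8\xi/p$.

If $p=p_0$, this is at most $1/p_0$. If $p<p_0$, the rate $2p$ was rejected, so $1-2pF\le(1-2p)^F<1/2$. Then $1/p<4F$, and the error is at most $32\xi F=\eta F/2$.
\end{proof}

\subsection{Space complexity}

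At most $m(m+1)$ sessions exist at once. Each stores $r$ probes, at most $2R+1$ field elements per probe, and one sparse vector state. A probe is described by $O(\lambda\log q)$ bits, using a polynomial hash function for $S$. Each hypothesis has at most $R$ rational coefficients of $O(R\log(1/\gamma))$ bits. An update changes one value per probe, and the end of a round requires at most $3(R+1)$ queries per level and rate. All these quantities are polynomial in $\log(T/\beta)$ and $1/\eta$. This completes the proof of Theorem~\ref{thm:core}.

\section{Bounded Occurrency: Matching Space Bounds}

From now on $t$ counts single updates. Notation introduced in each subsection is local to it.

\subsection{Lower bound}

The lower bound allows the algorithm unlimited computation, a clock, fresh coins, and a read-only random string that does not count as space.

\begin{theorem}\label{thm:lb}
There is a constant $c>0$ such that the following holds for all large $T$. Let $n\ge T^4$, $W\ge2$ and $\alpha,h\ge1$, with $\alpha h\le cT^{1/3}/\ln^{3/2}T$. Let $\cA$ be item-level $(1,T^{-2})$-DP, possibly only for pairs of $(W,1)$-bounded streams. Suppose that on every $W$-bounded stream, at each fixed time, its output is an $(\alpha,h)$-approximation with probability at least $2/3$. Then $\alpha h\ge c\sqrt W/\ln^{3/2}T$, and $\cA$ uses
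\[
M\ \ge\ \frac{c\,TW}{(\alpha h)^4\ln^6T}\quad\text{bits.}
\]
\end{theorem}

\paragraph{The hard distribution.} Set
\[
s=\lfloor2\alpha h\rfloor+1,\qquad Q=\lceil3\cdot10^5s^2\ln^3T\rceil,\qquad w=\min\{\lfloor W/2\rfloor,Q\},\qquad N=\lceil Q/w\rceil .
\]
For small $c$ we have $Q\le Nw\le2Q\le T^{2/3}$ and $20s\le T^{1/3}$. The stream consists of $N$ \emph{segments}, followed by $\bot$'s. Each segment consists of $\lfloor T/(2swN)\rfloor$ \emph{groups}, and each group has $s$ \emph{slots}. A segment therefore has $a\ge T/(4wN)$ slots. Every slot receives an independent uniform \emph{label} from $\cU$.

A group consists of $w$ independent \emph{trials}, each of $2s$ steps. Let $p_1=1/(20s)$ and $Z=2\ln(20s-1)\le2\ln T$. A trial proceeds as follows.
\begin{enumerate}
\item Draw $p\in[p_1,1-p_1]$ with density $1/(Zp(1-p))$. Then draw independent bits $b_1,\dots,b_s$ with mean $p$.
\item For $j=1,\dots,s$, insert the label of slot $j$ if $b_j=1$, and send $\bot$ otherwise.
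\item Let $g=1$ if the current output of $\cA$ exceeds $h$, and $g=0$ otherwise.
\item Undo the insertions in $s$ further steps.
\end{enumerate}
In each segment $i$ we \emph{mark} an independent uniformly random slot. The mark does not affect the stream. Let $U_i$ be the label of this slot, and define its score
\[
Y_i=\sum g\cdot(b-p).
\]
The sum is over the $w$ trials of its group, and $b$ is the bit of the marked slot. Put $\Delta_1=\sqrt{2w\ln T}$ and $\Delta=\sqrt N\Delta_1$. Let $\bar Y_i$ be $Y_i$ clipped to $[-\Delta_1,\Delta_1]$.

Probabilities refer to this experiment unless stated otherwise. With probability at least $1-T^{-2}/2$ all labels are distinct, in which case the stream is $W$-bounded. For an interval $I\subseteq[N]$ and an item $u$, write $\Pr_{I,u}$ for the experiment conditioned on $U_i=u$ for all $i\in I$. We call this \emph{planting} $u$ in $I$.

\begin{lemma}[Privacy limits the score of a planted item]\label{lem:planted}
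For all $I$ and $u$,
\[
\Pr\nolimits_{I,u}\Big[\max_{i\in I}|Y_i|>\Delta_1\ \text{ or }\ \sum_{i\in I}Y_i>\Delta\Big]\le2T^{-2}.
\]
Consequently, $\Pr_{I,u}[\sum_{i\in I}\bar Y_i>\Delta]\le2T^{-2}$ and $\Pr[|Y_i|>\Delta_1]\le2T^{-2}$.
\end{lemma}

\begin{proof}
Once the labels, marks, biases and bits are fixed, the event is a set of output sequences. Suppose we run $\cA$ on the neighboring stream in which all updates of $u$ are replaced by $\bot$, but compute the scores with the original bits. That stream does not depend on the bits of the marked slots in $I$. Given everything else, the terms $g(b-p)$ are then independent and centered, and each lies in an interval of length at most $1$. By Hoeffding's inequality, the event has probability at most $(2N+1)T^{-4}\le3T^{-3}$.

Except with probability $T^{-2}/2$, the only repetitions among the labels are the planted ones, and then both streams are $(W,1)$-bounded. Privacy bounds the original probability by $3eT^{-3}+T^{-2}+T^{-2}/2\le2T^{-2}$. For the last claim, take $I=\{i\}$ and average over $u$.
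\end{proof}

\begin{lemma}[Accuracy forces large scores]\label{lem:finger}
$\E\sum_i\bar Y_i\ge Nw/(10s\ln T)-1$.
\end{lemma}

\begin{proof}
Fix a trial and let $G(p)=\E[g\mid p]$. The variable $g$ depends on $p$ only through the bits. Differentiating the product measure of the bits gives
\[
p(1-p)G'(p)=\E\Big[g\sum_j(b_j-p)\,\Big|\,p\Big].
\]
Integrating against the density of $p$ gives $\E[g\sum_j(b_j-p)]=(G(1-p_1)-G(p_1))/Z$.

When $p=p_1$, all bits are $0$ with probability at least $19/20$, and the count is then $0$. When $p=1-p_1$, all bits are $1$ with the same probability. If the labels are distinct, the count is then $s$, and $s/\alpha-h>h$. Accuracy gives
\[
G(1-p_1)-G(p_1)\ge\tfrac23-\tfrac13-\tfrac2{20}-T^{-2}\ge\tfrac15 .
\]
The marked slot is uniform within its group, so $\E Y_i\ge w/(10s\ln T)$. Since $|Y_i|\le w$, Lemma~\ref{lem:planted} shows that clipping loses at most $2NwT^{-2}\le1$ in total.
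\end{proof}

The next lemma transfers the bound for planted items to the marked items of the original experiment, which are typically all different. It is the only place where memory enters.

\begin{lemma}[Small memory forces small scores]\label{lem:memory}
If $M\le a/N$, then $\E\sum_i\bar Y_i\le35\Delta$.
\end{lemma}

\begin{proof}
Let $S_0$ consist of the initial state and the read-only string. Let $S_i$ be the state after segment $i$. Write $\Pi_i=(S_0,\dots,S_i)$ and $\Pi=\Pi_N$.

The new randomness of segment $i$ consists of its labels, mark, biases and bits, and the fresh coins of $\cA$. It is independent across segments. Together with $S_0$ and $S_{i-1}$, it determines $S_i$, $U_i$ and $\bar Y_i$. Given $S_0$, fixing $\Pi$ thus imposes a separate constraint on the randomness of each segment. So the pairs $(U_i,\bar Y_i)$ are independent given $\Pi$, and the conditional law of the $i$th pair depends only on $\Pi_i$. Define
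\[
\lambda_i(u)=n\Pr[U_i=u\mid\Pi],\qquad\mu_i(u)=\E[\bar Y_i\mid\Pi,U_i=u],
\]
with $\mu_i(u)=0$ when $\lambda_i(u)=0$. Let $u$ be uniform in $\cU$ and independent of everything else, and omit it from the notation. Then $\lambda_i$ is a function of $(\Pi_i,u)$, and
\[
\E[\lambda_i\mid\Pi_{i-1},u]=1,\qquad|\mu_i|\le\Delta_1,\qquad\E\bar Y_i=\E[\lambda_i\mu_i].
\]

\emph{Step 1: the ratios carry little information.} We measure entropy in nats. The $a$ labels of segment $i$ are independent, uniform, and independent of $\Pi_{i-1}$. Their joint entropy given $\Pi_i$ is therefore at least $a\ln n-M$. The position of the mark is independent of the labels and of $\Pi_i$. Conditioning on it and using subadditivity gives $H(U_i\mid\Pi_i)\ge\ln n-M/a$. Equivalently,
\begin{equation}\label{eq:info}
\E[\lambda_i\ln\lambda_i]\le M/a\le1/N .
\end{equation}
Pinsker's inequality gives $\E|\lambda_i-1|\le\sqrt{2/N}$. Hence
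\begin{equation}\label{eq:swap}
\E\sum_i\bar Y_i\le\E\sum_i\mu_i+N\Delta_1\sqrt{2/N}=\E\sum_i\mu_i+\sqrt2\,\Delta .
\end{equation}

\emph{Step 2: cutting the stream into few pieces.} Set $V_0=1$. If $V_{i-1}\lambda_i\in[1/2,2]$, let $V_i=V_{i-1}\lambda_i$. Otherwise call $i$ a \emph{break} and let $V_i=1$. Let $B$ be the number of breaks.

The function $\psi(y)=y\ln y-y+1$ is nonnegative, vanishes at $1$, and is at least $0.15$ outside $[1/2,2]$. Since $\lambda_i$ has conditional mean $1$,
\[
\E[\psi(V_{i-1}\lambda_i)\mid\Pi_{i-1},u]=\psi(V_{i-1})+V_{i-1}\,\E[\lambda_i\ln\lambda_i\mid\Pi_{i-1},u].
\]
The last expectation is nonnegative, and $V_{i-1}\le2$. Each break lowers $\psi$ by at least $0.15$. Summing over $i$ and using~\eqref{eq:info} gives $0\le\E\psi(V_N)\le2-0.15\,\E B$. So $\E B\le14$.

\emph{Step 3: privacy on each piece.} For an interval $I$, let $\lambda_I=\prod_{i\in I}\lambda_i$ and
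\[
q_I=\Pr\nolimits_{I,u}\Big[\sum_{i\in I}\bar Y_i>\Delta\,\Big|\,\Pi\Big],
\]
with $q_I=0$ when $\lambda_I=0$. By conditional independence, $\lambda_I$ is the density of $\Pi$ under $\Pr_{I,u}$ relative to its original law. For each fixed $I$, Lemma~\ref{lem:planted} therefore gives $\E[\lambda_Iq_I]\le2T^{-2}$.

Conditional independence also shows that, when $\lambda_I>0$, the sum $\sum_{i\in I}\mu_i$ is the expectation of $\sum_{i\in I}\bar Y_i$ under $\Pr_{I,u}$ given $\Pi$. As $|\bar Y_i|\le w$, we get
\[
\sum_{i\in I}\mu_i\le\Delta+Nw\,q_I\le\Delta+2Nw\,\lambda_Iq_I\qquad\text{whenever }\lambda_I\ge1/2 .
\]
The indices that are not breaks form at most $B+1$ maximal intervals, each with $\lambda_I\ge1/2$. Each break contributes at most $\Delta_1\le\Delta$. Thus, pointwise,
\[
\sum_i\mu_i\le(2B+1)\Delta+2Nw\sum_I\lambda_Iq_I ,
\]
where the last sum ranges over all of the at most $N^2$ intervals. Taking expectations gives $\E\sum_i\mu_i\le29\Delta+4(Nw)^3T^{-2}\le29\Delta+4$. Together with~\eqref{eq:swap} and $\Delta\ge1$, this proves the lemma.
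\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose that $\E\sum_i\bar Y_i\le35\Delta$. Lemma~\ref{lem:finger} then gives $Nw/(10s\ln T)\le36\sqrt{2Nw\ln T}$. So $Nw\le259200\,s^2\ln^3T<Q$, a contradiction.

If $N=1$, the supposition holds by clipping, whatever the memory. Hence $N>1$, which means that $w=\lfloor W/2\rfloor<Q$. Since $s\le3\alpha h$, this is the claimed bound on $\alpha h$. By Lemma~\ref{lem:memory} we must also have
\[
M>\frac aN\ge\frac{Tw}{4(Nw)^2}\ge\frac{TW}{48Q^2},
\]
which is the claimed bound on the space.
\end{proof}

\subsection{Upper bound}

\begin{theorem}\label{thm:ub}
For all $C\ge W\ge1$ and $k\ge0$, there is an algorithm that is item-level $(\eps,\delta)$-DP on all streams and uses $\tO(k+TW/C^2+1/\eps)$ bits. On every $(W,k)$-bounded stream, with probability $1-\beta$, it outputs a $(1+\eta,\,2k+\tO(\sqrt C/\eps))$-approximation at all times.
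\end{theorem}

Theorem~\ref{thm:i3} follows by taking $C=h^2/\mathrm{polylog}\,T$. The algorithm caps occurrencies with a CountSketch~\cite{CCF02}. This raises two problems for privacy. The sketch can be overloaded on a stream that is not bounded, and one item can change the decisions made about others. We stop privately before an overload occurs, and show that until then an item affects few others.

Let $\delta'=\min\{\beta,\delta\}/3$ and $c_0=2^{-24}$. Let $J=\Theta(\ln(nT/\delta'))$ be odd and let $b=\Theta(k+TW/C^2+J/\eps)$ be a power of two, both with sufficiently large constants. The sketch has $J$ independent rows. Row $j$ has a $(J+1)$-wise independent hash function $\pi_j:\cU\to[b]$ and, independently, $4$-wise independent signs $\sigma_j(u)$. Let $c_t(u)$ be the number of updates of $u$ up to time $t$. We maintain the cells
\[
X_{j,i}(t)=\sum_{u:\pi_j(u)=i}\sigma_j(u)c_t(u),
\]
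and let $\hat c_t(u)$ be the median over $j$ of $\sigma_j(u)X_{j,\pi_j(u)}(t)$. Define the true and the observed load by
\[
\Phi_t=\sum_u\min\{c_t(u)^2/C^2,1\},\qquad\Psi_t=\frac1J\sum_{j,i}\min\{X_{j,i}(t)^2/C^2,1\}.
\]

At time $t$ the algorithm does the following.
\begin{enumerate}
\item It updates the sketch and sends $\Psi_t$ to a sparse vector mechanism with threshold $4c_0b$, cutoff $1$, sensitivity $1$ and privacy parameter $\eps/2$. On YES it stops, and outputs $0$ from then on.
\item It sets $y_t=x_t$ if $x_t$ updates an item $u$ with $\hat c_t(u)\le2C$. Otherwise it sets $y_t=\bot$.
\item It feeds $y_t$ to $\CD$ and repeats its output. Here $L=1$, the failure probability is $\delta'$, and $p_0$ is chosen by~\eqref{eq:core} for $(\eps/2,\delta')$-DP on $(J^2,6CJ^2)$-close streams.
\end{enumerate}
By the choice of $b$, the sparse vector error in step 1 is at most $c_0b$, except with probability $\delta'$. The following lemma is proved in Appendix~\ref{app}.

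\begin{lemma}\label{lem:sketch}
Fix a stream and a time $t$ with $\Phi_t\le b/16$. Except with probability $\delta'/(4T)$:
\begin{enumerate}
\item $|\hat c_t(u)-c_t(u)|\le C$ for every $u$;
\item $\Psi_t\le\Phi_t+c_0b$;
\item if $\Phi_t\ge b/64$, then $\Psi_t\ge7c_0b$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The space is that of $Jb$ counters, the hash functions, and $\CD$.

\emph{Privacy.} Let $x,x'$ be neighbors that differ in the item $u$. Let $\Phi^\circ_t$ be the true load with the term of $u$ omitted. It is the same for both streams, is nondecreasing, and grows by at most $1$ per step. Let $t^*\le T$ be the last time with $\Phi_t^\circ\le b/32$. Let $H$ be the set of items $u'\ne u$ with $c_{t^*}(u')>C$, so that $|H|\le b/32$. Neither $t^*$ nor $H$ depends on the hash functions. Up to time $t^*$, both streams have $\Phi_t\le b/16$.

Call the hash functions and signs \emph{good} if two conditions hold. First, the conclusions of Lemma~\ref{lem:sketch} hold for both streams at all $t\le t^*$. Second, in each row fewer than $J$ items of $H$ share a cell with $u$. The second condition fails in a given row with probability at most $\binom{|H|}{J}b^{-J}\le32^{-J}$. So they are good with probability at least $1-\delta'$. Fix a good choice.

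Consider the filtered streams $y,y'$ up to time $t^*$, defined as if the algorithm never stopped. Items outside $H\cup\{u\}$ have counts at most $C$, so all their updates pass in both streams. An item of $H$ that shares no cell with $u$ has the same estimates in both streams, and is treated identically. At most $J^2$ items remain, including $u$. Each has at most $3C$ updates in each of $y$ and $y'$, since a count above $3C$ has an estimate above $2C$. Hence prefixes of $y$ and $y'$ of equal length at most $t^*$, padded with $\bot$'s, are $(J^2,6CJ^2)$-close.

The two sketches differ in at most one cell per row, so their values of $\Psi_t$ differ by at most $1$. The stopping time $\tau$ is therefore $\eps/2$-DP, where $\tau=T+1$ means no stop. If $t^*<T$, then $\Phi^\circ_{t^*}>b/32-1\ge b/64$, so $\Psi_{t^*}\ge7c_0b$ on both streams. Thus, whether or not $t^*<T$, we have $\tau-1\le t^*$ except with probability $\delta'$.

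Given $\tau$, the output is a function of the outputs of $\CD$ on the first $\tau-1$ filtered updates, and $\CD$ uses independent coins. For every set $O$ of outputs,
\[
\Pr\nolimits_x[O]\le\delta'+\sum_{t\le t^*+1}\Pr\nolimits_x[\tau=t]\big(e^{\eps/2}\Pr\nolimits_{x'}[O\mid\tau=t]+\delta'\big)\le e^\eps\Pr\nolimits_{x'}[O]+2\delta'.
\]
Averaging over the hash functions and signs gives $(\eps,3\delta')$-DP.

\emph{Accuracy.} On a $(W,k)$-bounded stream, $\Phi_T\le k+TW/C^2\le c_0b$. Except with probability $2\delta'$, Lemma~\ref{lem:sketch} holds at all times and the algorithm never stops, because $\Psi_t\le2c_0b$. All updates of items with occurrency at most $W\le C$ then pass. So the distinct counts of $x$ and $y$ differ by at most $k$ at all times. The claim follows from Theorem~\ref{thm:core} and~\eqref{eq:core}.
\end{proof}

\section{Conclusions}

Under item-level privacy, the optimal worst-case error for distinct elements is achievable in polylogarithmic space. A smaller error $h$ on $W$-bounded streams costs $\tilde\Theta(1+TW/h^4)$ bits, which is the space a CountSketch needs to detect an item with about $h^2$ updates.

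Some questions remain. For $(W,k)$-bounded streams with $k$ much larger than $1+TW/h^4$, our bounds differ by the additive term $k$. Our lower bound also holds when occurrency is replaced by the number of switches between absent and present, but our matching upper bound does not extend to that parameter. Finally, the powers of $\log T$ and $1/\eta$ in our algorithm are large, and a practical version would have to reduce them.

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Write $F=F(t)$, and let $\pi$ be the probability that $S$ misses the support of $f_t$. If it does, then $z(f_t)=0$. Otherwise $z(f_t)$ is a nonzero polynomial in $\theta$ of degree at most $n$, because all frequencies have absolute value less than $q$. Hence $|\kappa(0,t)-\pi|\le n/q\le\xi/2$.

By $\lambda$-wise independence, the inclusion--exclusion expansions of $\pi$ and $(1-p)^F$ agree through order $\lambda$. The Bonferroni inequalities give
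\[
|\pi-(1-p)^F|\le\binom F\lambda p^\lambda\le(epF/\lambda)^\lambda .
\]
If $pF\le\lambda/6$, this is at most $2^{-\lambda}$. Otherwise apply the same bound to a subset of the support of size $\lfloor\lambda/(6p)\rfloor$. It shows that $\pi$ and $(1-p)^F$ both lie in $[0,e^{1-\lambda/6}+2^{-\lambda}]$. In either case $|\pi-(1-p)^F|\le\xi/2$, by the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Call an item \emph{heavy} if $c_t(u)>C$, and \emph{light} otherwise. Let $\theta=\Phi_t/b\le1/16$.

For part 1, fix an item $u$ and a row. The row's estimate is off by more than $C$ only if another heavy item shares the cell of $u$, or the other light items contribute more than $C$ in absolute value. By a union bound and Chebyshev's inequality, this has probability at most $\theta$. The median thus fails with probability $e^{-\Omega(J)}$, and we take a union bound over $u$.

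For parts 2 and 3, fix a cell $X$ and let $\chi=\min\{X^2/C^2,1\}$. Then $\chi$ is at most the number of heavy items in the cell plus $X_{\mathrm{light}}^2/C^2$, where $X_{\mathrm{light}}$ is the contribution of the light items. So $\E\chi\le\theta$ and $\E\Psi_t\le\Phi_t$.

For a lower bound, let $Y$ be the sum of $\min\{c_t(u)^2/C^2,1\}$ over the items in the cell. Then $\E Y=\theta$ and $\E Y^2\le\theta+\theta^2$. The Paley--Zygmund inequality gives $\Pr[Y\ge\theta/2]\ge\theta/8$. Given the hash function, we have $\E X^2\ge C^2Y$ and $\E X^4\le3(\E X^2)^2$. The same inequality gives $X^2\ge C^2Y/2$ with conditional probability at least $1/12$. Therefore
\[
\E\chi\ge\frac\theta4\cdot\frac\theta8\cdot\frac1{12}=\frac{\theta^2}{384},
\]
which is at least $8c_0$ when $\theta\ge1/64$. In that case $\E\Psi_t\ge8c_0b$.

Finally, $\Psi_t$ is an average of $J$ independent variables in $[0,b]$. By Hoeffding's inequality, it is within $c_0b$ of its mean except with probability $2e^{-2c_0^2J}$. The choice of $J$ makes the total failure probability at most $\delta'/(4T)$.
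\end{proof}

\end{document}
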